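\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\cat}{{}^\frown}

\title[Uo-convergence of $w^*$-null sequences]{Unbounded Order Convergence of Weak$^*$ Null Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gao showed that a Banach lattice $X$ is atomic and order continuous iff all $w^*$-null nets in $X^*$ are uo-null. We solve the corresponding problem for sequences in arbitrary Banach lattices. All $w^*$-null sequences in $X^*$ are uo-null iff $X^*$ is atomic, the order intervals of $X$ are separable, and no lattice copy of $c$ of a special kind, called thin, is complemented in $X$. It follows that sequences suffice in Gao's theorem for lattices with a quasi-interior point, for AM-spaces, and for lattices not containing $\ell_1$. They do not suffice in general: we construct in ZFC a Banach lattice without atoms whose dual even has $w^*$-sequentially continuous lattice operations. We also determine when bounded nets that are both uo-null and $w^*$-null must converge absolutely weak$^*$, weakly, or in norm.
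\end{abstract}
\maketitle

\section{Introduction}
Throughout, $X$ is a real Banach lattice. A net $(x_\alpha)$ in a vector lattice is \term{uo-null} if $\abs{x_\alpha}\wedge y\xrightarrow{o}0$ for each $y\geq0$. Gao \cite{gao} compared this convergence with $w^*$-convergence in $X^*$. He proved that bounded uo-null nets in $X^*$ are $w^*$-null exactly when $X$ is order continuous \cite[Theorem~2.1]{gao}, and that $w^*$-null nets in $X^*$ are uo-null exactly when $X$ is atomic and order continuous \cite[Theorem~3.4]{gao}. The first theorem also holds for sequences, and it has since grown into a duality theory \cite{glx}. The second theorem and its analogues for other unbounded convergences in \cite{kmt,zab,wcc} are statements about nets.

For sequences there are two natural properties of $X$:
\begin{itemize}
\item[(S)] every $w^*$-null sequence in $X^*$ is uo-null;
\item[(L)] every $w^*$-null sequence in $X^*$ is $\abs{\sigma}(X^*,X)$-null.
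\end{itemize}
Property (L) says that the lattice operations of $X^*$ are $w^*$-sequentially continuous. Equivalently, order intervals of $X$ are limited, or every operator $X\to c_0$ is regular. Atomic order continuous lattices have (L), and (L) implies (S). In the other direction, (S) forces $X^*$ to be atomic \cite{cw,gao}. Wnuk \cite{wnuk} proved that a $\sigma$-order complete lattice with (L) is atomic and order continuous, and by \cite[Proposition~4.1]{gao} the same holds with (S) in place of (L). We answer the following questions without any completeness assumption.
\begin{enumerate}
\item Which Banach lattices have (S), and which have (L)? Theorems~\ref{S} and~\ref{L} describe them in terms of complemented copies of $c$.
\item Can nets be replaced by sequences in \cite[Theorem~3.4]{gao}? They can for large classes of lattices (Corollary~\ref{classes}), but not in general (Theorems~\ref{W} and~\ref{V}). The same examples show that Wnuk's theorem needs its completeness hypothesis.
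\item What can be said about bounded nets that are both uo-null and $w^*$-null? This was left open in \cite[Section~4]{gao} when $X$ is not order continuous, and is settled in Theorem~\ref{nets}.
\end{enumerate}

We begin with some preliminary facts. The first lemma collects \cite[Lemmas~1.1 and~3.2]{gao} and \cite[Corollary~2.4.3]{mn}. Its second part rests on \cite[Theorem~3.1]{cw}.

\begin{lemma}\label{known}
\begin{enumerate}
\item Disjoint sequences in $X^*$ are uo-null.
\item $X$ has {\rm(S)} iff $\inf_n\abs{g_n}=0$ for every $w^*$-null sequence $(g_n)$ in $X^*$. In this case $X^*$ is atomic. In particular, {\rm(L)} implies {\rm(S)}.
\item $X$ fails to be order continuous iff there are $u\in X_+$ and a bounded disjoint sequence $(f_n)$ in $X^*_+$ with $f_n(u)=1$ for all $n$.
\end{enumerate}
\end{lemma}

The atoms of $X^*$ are the non-zero real lattice homomorphisms on $X$. Let $\Gamma$ be the set of those of norm one, and let $e_\gamma\in X^{**}$ be the coordinate functional of $\gamma\in\Gamma$. It is an atom of $X^{**}$. For $f\geq0$ the number $e_\gamma(f)$ is the largest $t$ with $t\gamma\leq f$, so
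\begin{equation}\label{coord}
e_\gamma(f)=\inf\{f(x):x\in X_+,\ \gamma(x)=1\}.
\end{equation}
The vectors $x$ in \eqref{coord} form a downward directed set.

Suppose that $X^*$ is atomic. Then a sequence $(g_n)$ in $X^*$ is uo-null iff $e_\gamma(g_n)\to0$ for all $\gamma\in\Gamma$. Moreover,
\begin{equation}\label{expand}
f(x)=\sum_{\gamma\in\Gamma}e_\gamma(f)\gamma(x)\qquad(f\in X^*,\ x\in X),
\end{equation}
and the series converges absolutely. Hence inequalities in $X$ can be checked on $\Gamma$, and an order bounded sequence that converges to $x\in X$ pointwise on $\Gamma$ converges to $x$ weakly. We also use Dini's theorem: a monotone weakly convergent net converges in norm \cite[Theorem~3.52]{ab}.

For $u\in X_+$ and $m\in\N$, let $H(u,m)$ be the set of lattice homomorphisms $h\in X^*$ with $h(u)=1$ and $\norm h\leq m$. It is $w^*$-compact, and its elements are pairwise disjoint.

\begin{lemma}\label{comp}
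Suppose that $X^*$ is atomic, and let $u\in X_+$.
\begin{enumerate}
\item Each $H(u,m)$ is scattered.
\item If $0\leq x\leq u$, then for all but countably many $r\in(0,1)$ there is a component $a$ of $u$ with $ra\leq x\leq a+ru$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use two classical facts on compact spaces \cite{sem}. A non-scattered one carries a Radon probability vanishing on points, and a continuous real function on a scattered one has countable range.

(1) Otherwise, take such a probability $\nu$ on $H(u,m)$ and put $f(x)=\int h(x)\,d\nu(h)$. Then $f\in X_+^*$ and $f(u)=1$. Fix $\gamma\in\Gamma$. As $x$ runs over the directed set in \eqref{coord}, the continuous functions $h\mapsto h(x)$ decrease to $h\mapsto e_\gamma(h)$, which is non-zero at no more than one point. Since $\nu$ is Radon, $e_\gamma(f)=\int e_\gamma(h)\,d\nu(h)=0$. Thus $f=0$ by \eqref{expand}, a contradiction.

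(2) By (1), the set $\{\gamma(x)/\gamma(u):\gamma\in\Gamma,\ \gamma(u)>0\}$ is countable. Take $r$ outside it, and put
\[a_k=u\wedge k(x-ru)^+,\qquad b_k=u\wedge k(ru-x)^+.\]
Both sequences increase, $a_k\perp b_k$, and $a_k+b_k\to u$ pointwise on $\Gamma$. Hence $a_k+b_k\to u$ weakly, and so in norm. Since $0\leq a_l-a_k\leq u-a_k-b_k$ for $l\geq k$, the sequence $(a_k)$ converges to a component $a$ of $u$. We have $\gamma(a)=\gamma(u)$ if $\gamma(x)>r\gamma(u)$, and $\gamma(a)=0$ otherwise. This gives both inequalities.
\end{proof}

\section{When are $w^*$-null sequences uo-null?}
By a \term{copy of $c$} we mean a closed sublattice of $X$ that is lattice isomorphic to $c$. These are exactly the closed linear spans $[u;y_n]$ of a vector $u>0$ and a disjoint sequence $(y_n)$ of components of $u$ with $\inf_n\norm{y_n}>0$. We call $[u;y_n]$ \term{thin} if its \term{remainder}
\[u-\sum_{n=1}^\infty y_n\in X^{**}\qquad(\text{$w^*$-sum})\]
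is an atom of $X^{**}$. For example, $c$ is thin in itself but not in $\ell_\infty$. Complemented always means complemented as a Banach subspace.

\begin{lemma}\label{proj}
Let $(y_n)$ be a disjoint sequence of components of $u\in X_+$. Suppose that a $w^*$-null sequence $(g_n)$ satisfies $\inf_n\abs{g_n(y_n)}>0$ and
\[\sum_{k\neq n}\abs{g_n(y_k)}\leq\tfrac12\abs{g_n(y_n)}\quad\text{for all }n.\]
Then $[u;y_n]$ is a complemented copy of $c$.
\end{lemma}
\begin{proof}
Since $(g_n)$ is bounded, $\inf_n\norm{y_n}>0$. After rescaling we may assume that $g_n(y_n)=1$. Define $J:c_0\to X$ by $Ja=\sum_ka_ky_k$, and $T:X\to c_0$ by $Tx=(g_n(x))$. Then $\norm{TJ-I}\leq\frac12$, so $J(TJ)^{-1}T$ projects $X$ onto the closed span of $(y_n)$. Adding one dimension preserves complementation.
\end{proof}

\begin{lemma}\label{base}
Suppose that $X^*$ is atomic. Let $\gamma\in\Gamma$ and $u\in X_+$ be such that $\gamma(u)=1$ and $[0,u]$ is separable. Then there is a decreasing sequence $(u_k)$ of components of $u$ with $\gamma(u_k)=1$ and $u_k\xrightarrow{w^*}e_\gamma$ in $X^{**}$.
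\end{lemma}
\begin{proof}
On components of $u$, the homomorphism $\gamma$ takes only the values $0$ and $1$. Let $\mathcal C$ be the set of components at which it equals $1$. If $x\in X_+$ and $\gamma(x)=1$, then Lemma~\ref{comp}(2), applied to $x\wedge u$, gives numbers $r$ arbitrarily close to $1$ and components $a\in\mathcal C$ with $ra\leq x$. By \eqref{coord}, $e_\gamma(f)=\inf_{a\in\mathcal C}f(a)$ for all $f\geq0$. Take a norm dense sequence $(a_k)$ in $\mathcal C$ and put $u_k=a_1\wedge\dots\wedge a_k$.
\end{proof}

\begin{theorem}\label{S}
For a Banach lattice $X$, the following are equivalent:
\begin{enumerate}
\item every $w^*$-null sequence in $X^*$ is uo-null,
\item $X^*$ is atomic, every order interval of $X$ is separable, and no thin copy of $c$ is complemented in $X$.
\end{enumerate}
In this case, $\{\gamma\in\Gamma:\gamma(x)\neq0\}$ is countable for each $x\in X$.
\end{theorem}
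\begin{proof}
Assume (1). By Lemma~\ref{known}, $X^*$ is atomic. Fix $u\in X_+$, and suppose that some $H(u,m)$ is infinite. Being scattered, it has a point $h$ that is isolated among its non-isolated points. A small compact neighbourhood of $h$ is then the one-point compactification of an infinite discrete set. So there are $h_n\neq h$ in $H(u,m)$ with $h_n\xrightarrow{w^*}h$. But $\abs{h_n-h}\geq h>0$, contrary to (1).

Thus every $H(u,m)$ is finite, and only countably many $\gamma\in\Gamma$ are non-zero at $u$. Consequently, pointwise convergence on $\Gamma$ is a separable metrizable topology on $[0,u]$. Let $D$ be a countable dense set for it. Each point of $[0,u]$ is the weak limit of a sequence in $D$, so it lies in the closed span of $D$. Hence $[0,u]$ is norm separable.

Now let $[u;y_n]$ be a complemented copy of $c$. The functionals $a\mapsto\lim_ka_k-a_n$ on $c$ are $w^*$-null. Composing them with a projection, we obtain
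\begin{equation}\label{gn}
g_n\xrightarrow{w^*}0\ \text{ in }X^*,\qquad g_n(u)=0,\qquad g_n(y_k)=-\delta_{nk}.
\end{equation}
The remainder $z$ satisfies $0\leq z\leq u$ and $z(g_n)=1$. If $z$ is an atom, then it is a lattice homomorphism on $X^*$. Choosing $g\in X_+^*$ with $z(g)=1$, we get
\[(\abs{g_n}\wedge g)(u)\geq z(\abs{g_n}\wedge g)=1\quad\text{for all }n.\]
So $(g_n)$ is not uo-null, contrary to (1). This proves (1)$\Rightarrow$(2).

Assume (2), and suppose that a $w^*$-null sequence $(g_n)$ is not uo-null. After passing to a subsequence and rescaling, we have $e_\gamma(g_n)=1$ for some $\gamma\in\Gamma$ and all $n$. Take $(u_k)$ from Lemma~\ref{base}. Then $g_n(u_k)\to0$ as $n\to\infty$, while
\[\lim_k\abs{g_n-\gamma}(u_k)=e_\gamma(\abs{g_n-\gamma})=0\quad\text{for each }n.\]
Choosing terms alternately, we find a subsequence $(v_j)$ of $(u_k)$ and a subsequence $(f_j)$ of $(g_n)$ with
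\[\sum_{i\leq j}\abs{f_j(v_i)}<\tfrac1{10},\qquad\abs{f_j-\gamma}(v_{j+1})<\tfrac1{10}.\]
The vectors $y_j=v_j-v_{j+1}$ are disjoint components of $v_1$, and $\gamma(y_j)=0$. Therefore
\[\abs{f_j(y_j)}\geq\tfrac8{10},\qquad\sum_{i<j}\abs{f_j(y_i)}\leq\tfrac2{10},\qquad\sum_{i>j}\abs{f_j(y_i)}\leq\abs{f_j-\gamma}(v_{j+1})<\tfrac1{10}.\]
By Lemma~\ref{proj}, $[v_1;y_j]$ is a complemented copy of $c$. Its remainder is $w^*\text{-}\lim_jv_j=e_\gamma$, so it is thin. This contradiction proves (2)$\Rightarrow$(1).
\end{proof}

Excluding all complemented copies of $c$ gives property (L).

\begin{theorem}\label{L}
For a Banach lattice $X$, the following are equivalent:
\begin{enumerate}
\item every $w^*$-null sequence in $X^*$ is $\abs\sigma(X^*,X)$-null,
\item $X^*$ is atomic and no copy of $c$ is complemented in $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
The sequence in \eqref{gn} satisfies $\abs{g_n}(u)\geq1$. Together with Lemma~\ref{known}, this proves (1)$\Rightarrow$(2).

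Assume (2), and suppose that $g_n\xrightarrow{w^*}0$ while $\inf_n\abs{g_n}(u)>0$ for some $u\in X_+$. Identify the ideal generated by $u$ with $C(K)$, so that $u=\one$. By Lemma~\ref{comp}(2) and Urysohn's lemma, $K$ has a base of clopen sets. The restrictions $\mu_n$ of $g_n$ to $C(K)$ are $w^*$-null, and $\norm{\mu_n}=\abs{g_n}(u)$. By \eqref{expand} they belong to $\ell_1(K)$, which has the Schur property. Hence $\{\mu_n\}$ is not relatively weakly compact.

By Grothendieck's criterion \cite[Chapter~VII]{die}, after passing to a subsequence there are $\delta>0$ and disjoint open sets $O_n$ with $\abs{\mu_n(O_n)}>\delta$. By regularity we may take the $O_n$ clopen. By Rosenthal's lemma \cite[Chapter~VII]{die}, a further subsequence satisfies $\sum_{k\neq n}\abs{\mu_n}(O_k)<\delta/2$ for all $n$. Lemma~\ref{proj}, with $y_n=\one_{O_n}$, now contradicts (2).
\end{proof}

We can now say exactly what separates the sequential property from the property of nets. The equivalence of the first two conditions below is \cite[Theorem~3.4]{gao}.

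\begin{corollary}\label{main}
For a Banach lattice $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is atomic and order continuous,
\item every $w^*$-null net in $X^*$ is uo-null,
\item $X^*$ is atomic and $X$ contains no copy of $c$,
\item $X$ has {\rm(S)} and every copy of $c$ in $X$ is complemented,
\item the closure of every principal ideal of $X$ has {\rm(S)}.
\end{enumerate}
\end{corollary}
\begin{proof}
Condition (1) passes to closed ideals, implies (S), and excludes copies of $c$. So it implies (3) and (5). Theorem~\ref{L} gives (3)$\Rightarrow$(4).

Assume (4). By Theorem~\ref{S}, $X$ has no thin copy of $c$ at all. Fix $\gamma\in\Gamma$ and take $(u_k)$ from Lemma~\ref{base}. If it were not norm Cauchy, some subsequence $(v_j)$ would give a thin copy $[v_1;v_j-v_{j+1}]$. Hence $e_\gamma\in X$. For $x\in X_+$, the finite partial sums of $\sum_\gamma\gamma(x)e_\gamma$ increase weakly to $x$ by \eqref{expand}, so they converge in norm. Thus $X$ is the closed span of a disjoint family of atoms, and (1) follows.

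Assume (5). By Theorem~\ref{S}, each closed principal ideal is separable. By Sobczyk's theorem it satisfies (4), and hence (1). Therefore $X$ satisfies (1).
\end{proof}

Recall that $X$ has the separable complementation property if each separable subspace lies in a complemented separable subspace. We write $\mathfrak s$ for the splitting number and $\mathfrak c$ for the cardinality of the continuum.

\begin{corollary}\label{classes}
Suppose that one of the following holds:
\begin{enumerate}
\item $X$ has a quasi-interior point or the separable complementation property,
\item $X$ is $\sigma$-order complete,
\item every bounded sequence in $X^*$ has a $w^*$-convergent convex block subsequence,
\item $X$ contains no isomorphic copy of $\ell_1$, or has density less than $\mathfrak s$,
\item $X^*$ is order continuous, as it is when $X$ is an AM-space.
\end{enumerate}
Then $X$ has {\rm(S)} iff it is atomic and order continuous.
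\end{corollary}
\begin{proof}
Let $X$ have (S). By Corollary~\ref{main}(3), it is enough to prove order continuity.

In case (1), $X$ has the separable complementation property, because a quasi-interior point makes it separable by Theorem~\ref{S}. Apply Sobczyk's theorem and Corollary~\ref{main}(4). In case (2), which was already known, failure of order continuity gives a lattice copy of $\ell_\infty$ \cite[Theorem~4.51]{ab}, and hence a non-separable order interval.

In case (3), suppose that $u$ and $(f_n)$ are as in Lemma~\ref{known}(3), and let $(g_n)$ be a convex block subsequence of $(f_n)$ with $w^*$-limit $g$. Then $(g_n)$ is uo-null by disjointness, and $(g_n-g)$ is uo-null by (S). So $g=0$, although $g(u)=1$.

Both hypotheses in (4) imply (3). For the first this is a theorem of Bourgain \cite{bou}; see also \cite[Proposition~11]{pfi}. For the second, use that $[-1,1]^\kappa$ is sequentially compact when $\kappa<\mathfrak s$ \cite{vd}.

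In case (5), the span of $\Gamma$ is norm dense in $X^*$. By Theorem~\ref{S}, only countably many $\gamma$ are non-zero on a given separable subspace of $X$. Such a subspace therefore has separable dual, and $X$ does not contain $\ell_1$.
\end{proof}

\section{Do sequences always suffice?}
The answer is no, even if (S) is strengthened to (L). By Theorem~\ref{L}, we need a lattice with atomic dual in which copies of $c$ exist but are never complemented. Our space is an extension of one atomic order continuous lattice by another, in the manner of Johnson and Lindenstrauss \cite{jl}. Destroying $w^*$-null sequences by a recursion of length $\mathfrak c$ is familiar from constructions such as \cite{hay}, and the use of an almost disjoint family comes from Whitley \cite{whi}. The difficulty here is that each vector added to destroy a sequence creates new sequences to destroy. The averaging identity \eqref{average} handles all of these at once.

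\begin{theorem}\label{W}
There is an atomic Banach lattice $W$, with a weak unit and of density at most $\mathfrak c$, which has {\rm(L)} but is not order continuous.
\end{theorem}
\begin{proof}
\emph{The construction.} Let $\Omega_k$ be the set of $k$-tuples $\omega=(\omega_1,\dots,\omega_k)$ of binary strings of length $k$. We call the sets $\Omega_k$ blocks and write $\Omega$ for their disjoint union. Consider the following lattices of functions on $\Omega$:
\[Y=\Big(\bigoplus_k\ell_1(\Omega_k)\Big)_{\ell_\infty},\qquad E=\Big(\bigoplus_k\ell_1(\Omega_k)\Big)_{c_0}.\]
Then $E$ is a closed ideal of $Y$. Let $q:Y\to Y/E$ be the quotient map.

Let $\lambda$ be the usual product probability on $\Delta=\{0,1\}^\N$, and let $\mathcal T$ be the set of finite sequences in $\Delta$, including the empty one. For $t=(b_1,\dots,b_m)\in\mathcal T$ and $k>m$, put
\[C_k(t)=\{\omega\in\Omega_k:\omega_i=b_i|k\text{ for all }i\leq m\},\]
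where $b|k$ denotes the first $k$ digits of $b$. This set has $2^{k(k-m)}$ points. Define $p_t\in Y$ to be $2^{-k(k-m)}$ on $C_k(t)$ for each $k>m$, and $0$ elsewhere. Then $\norm{p_t}=1$ and
\begin{equation}\label{flat}
0\leq p_t(\omega)\leq2^{-k}\qquad(\omega\in\Omega_k).
\end{equation}
Each string of length $k$ equals $b|k$ with probability $2^{-k}$, so
\begin{equation}\label{average}
\int_\Delta p_{t\cat b}(\omega)\,d\lambda(b)=p_t(\omega)\qquad(\omega\in\Omega_k,\ k\geq m+2).
\end{equation}
Furthermore,
\begin{equation}\label{ad}
p_s\wedge p_t\in E\qquad(s\neq t).
\end{equation}
Indeed, if $s$ and $t$ have equal length, then $C_k(s)\cap C_k(t)=\emptyset$ for large $k$. If $s$ has length $l<m$, then for $k>m$ the sum of $p_s\wedge p_t$ over $\Omega_k$ is at most $2^{k(k-m)}2^{-k(k-l)}\leq2^{-k}$.

There are $\mathfrak c$ pairs $(A,G)$ with $A\subset\Omega$ and $G\subset\Delta$ a Borel set of positive measure, and each such $G$ has $\mathfrak c$ points. By transfinite recursion, choose a point of $G$ for every pair, with different points for different pairs, and label this point by $A$. Label all remaining points by $\emptyset$. We obtain sets $A_b\subset\Omega$, $b\in\Delta$, such that
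\begin{equation}\label{label}
\text{for every pair $(A,G)$ there is $b\in G$ with $A_b=A$.}
\end{equation}
Put
\[u=x_\emptyset=p_\emptyset,\qquad x_{t\cat b}=\one_{A_b}\,p_{t\cat b}\quad(t\in\mathcal T,\ b\in\Delta).\]
By \eqref{ad}, the positive vectors $qx_t$ are pairwise disjoint. So their closed span $Z$ is a sublattice of $Y/E$ in which each non-zero $qx_t$ is an atom. Define
\[W=q^{-1}(Z).\]
This is a closed sublattice of $Y$, and it is the closed span of the vectors $x_t$ and $\one_{\{\omega\}}$. It is atomic, has density at most $\mathfrak c$, and has $u$ as a weak unit. It is not order continuous, because $u$ dominates the normalized disjoint sequence $(\one_{\Omega_k}u)$.

\emph{Decomposition of functionals.} Let $(g_n)$ be a $w^*$-null sequence in the unit ball of $W^*$. Extend each $g_n$ to $Y$ with the same norm, and put $f_n(\omega)=g_n(\one_{\{\omega\}})$. Then $\sum_k\max_{\Omega_k}\abs{f_n}\leq1$, so $f_n(y)=\sum_\omega f_n(\omega)y(\omega)$ defines a functional on $Y$ of norm at most one. The functional $h_n=g_n-f_n$ vanishes on $E$. We claim that
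\begin{equation}\label{claim}
\abs{f_n}(p_t)\to0\quad\text{for every }t\in\mathcal T.
\end{equation}

\emph{Proof of the claim.} Suppose that \eqref{claim} fails for some $t$ of length $m$. Passing to a subsequence, we may assume that $\abs{f_n}(p_t)>3\varepsilon$ for some $\varepsilon>0$ and all $n$. Note that $f_n(\omega)\to0$ for each $\omega$. So, after passing to a further subsequence, there are pairwise disjoint sets $F_n$, each a finite union of blocks $\Omega_k$ with $k\geq m+2$, such that
\[\norm{\one_{\Omega\setminus F_n}f_n}<\varepsilon/n.\]
Then $\abs{f_n}(\one_{F_n}p_t)>2\varepsilon$. Replacing $g_n$ by $-g_n$ where necessary, we may assume that the set $B_n=\{\omega\in F_n:f_n(\omega)>0\}$ satisfies
\[f_n(\one_{B_n}p_t)>\varepsilon.\]

For $M\subset\N$, let $Y_M$ consist of the vectors of $Y$ supported in $\bigcup_{j\in M}F_j$. Take an uncountable almost disjoint family $\mathcal M$ of infinite subsets of $\N$. Let $M_1,\dots,M_r\in\mathcal M$ be distinct, and let $y_i\in Y_{M_i}$ have norm at most one. After deleting finitely many blocks, which does not change $h_n(y_i)$, no two of the $y_i$ are non-zero on the same block. All sums $\sum_i\pm y_i$ then have norm at most one, whence $\sum_i\abs{h_n(y_i)}\leq\norm{h_n}$. It follows that each $h_n$ vanishes on $Y_M$ for all but countably many $M\in\mathcal M$. Fix $M\in\mathcal M$ such that every $h_n$ vanishes on $Y_M$, and put $A=\bigcup_{j\in M}B_j$.

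The functions $\varphi_n(b)=f_n(\one_{B_n}p_{t\cat b})$ are continuous on $\Delta$ and take values in $[0,1]$. By \eqref{average},
\[\int_\Delta\varphi_n\,d\lambda=f_n(\one_{B_n}p_t)>\varepsilon.\]
By Fatou's lemma applied to $1-\varphi_n$, the Borel set
\[G=\{b\in\Delta:\limsup_{n\in M}\varphi_n(b)>0\}\]
has positive measure. By \eqref{label}, choose $b\in G$ with $A_b=A$. The vector $x=x_{t\cat b}$ belongs to $W\cap Y_M$, and $\one_{F_n}x=\one_{B_n}p_{t\cat b}$ for $n\in M$. Hence
\[\abs{g_n(x)-\varphi_n(b)}=\abs{f_n(\one_{\Omega\setminus F_n}x)}<\varepsilon/n\qquad(n\in M).\]
Thus $g_n(x)\not\to0$. This contradiction proves \eqref{claim}.

\emph{Conclusion.} Since $0\leq x_t\leq p_t$, the claim gives $f_n(x_t)\to0$, and so
\begin{equation}\label{sing}
h_n(x_t)\to0\quad\text{for every }t\in\mathcal T.
\end{equation}
If $w\in W$ and $\abs w\leq x_t$, then $qw=\theta\,qx_t$ for some $\theta\in[-1,1]$. Therefore
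\[\abs{g_n(w)}\leq\abs{f_n}(p_t)+\abs{h_n(x_t)}.\]
Taking the supremum over $w$, we see that the modulus of $g_n$ in $W^*$ satisfies $\abs{g_n}(x_t)\to0$. Also $\abs{g_n}(\one_{\{\omega\}})=\abs{f_n(\omega)}\to0$. These vectors span a dense subspace of $W$, so $\abs{g_n}\xrightarrow{w^*}0$.
\end{proof}

Atomicity can be lost as well. We attach a copy of $W$ at each atom of $W$ and repeat this indefinitely, following the idea by which Lacey and Wojtaszczyk \cite{lw} obtained a non-atomic lattice with dual $\ell_1$.

\begin{theorem}\label{V}
There is a non-zero Banach lattice $V$ without atoms, of density at most $\mathfrak c$, in whose dual every $w^*$-null sequence is both uo-null and $\abs\sigma(V^*,V)$-null.
\end{theorem}
\begin{proof}
We keep the preceding notation. By \eqref{flat}, $W\subset c_0(\Omega)$, and the inclusion is contractive. For $w\in W$, let $\phi(w)$ be the coefficient of the atom $qu$ in $qw$. Then $\phi$ is a lattice homomorphism vanishing on $E$, and $\norm\phi=\phi(u)=1$.

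Let $\Sigma$ be the set of finite sequences in $\Omega$, and let $U=c_0(\Sigma;W)$. The coordinate copies of $W$ are ideals with dense span in $U$, so $U$ has (L). Define
\[V=\big\{v\in U:\phi(v_{\sigma\cat\omega})=\tfrac12v_\sigma(\omega)\text{ for all }\sigma\in\Sigma,\ \omega\in\Omega\big\}.\]
This is a closed sublattice of $U$. It is the kernel of the operator
\[D:U\to c_0(\Sigma\setminus\{\emptyset\}),\qquad(Dv)_{\sigma\cat\omega}=\phi(v_{\sigma\cat\omega})-\tfrac12v_\sigma(\omega).\]
Define $R:c_0(\Sigma\setminus\{\emptyset\})\to U$ by $(Ra)_\emptyset=0$ and $(Ra)_\sigma=a_\sigma u$ for $\sigma\neq\emptyset$. Then $\norm{DR-I}\leq\frac12$, so $P=I-R(DR)^{-1}D$ is a projection of $U$ onto $V$. Since $(Pv)_\emptyset=v_\emptyset$, we have $V\neq\{0\}$. If $g_n\xrightarrow{w^*}0$ in $V^*$ and $v\in V_+$, then
\[\abs{g_n}(v)\leq\abs{g_n\circ P}(v)\to0.\]
Thus $V$ has (L), and hence (S).

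Let $0<v\in V$. Choose $\sigma$ and $\omega$ with $v_\sigma(\omega)>0$, and put $\tau=\sigma\cat\omega$. Then $\phi(v_\tau)>0$, so $v_\tau(\eta)>0$ for some $\eta\in\Omega$. Define $v'\in U$ by
\[v'_\rho=\begin{cases}v_\tau(\eta)\one_{\{\eta\}}&\text{if }\rho=\tau,\\ v_\rho&\text{if $\rho$ equals or extends }\tau\cat\eta,\\ 0&\text{otherwise.}\end{cases}\]
Since $\phi(v'_\tau)=0$, all the equations defining $V$ hold for $v'$. We have $0<v'\leq v$ and $v'_\sigma=0\neq v_\sigma$. So $v$ is not an atom.
\end{proof}

The next example shows that (S) does not imply (L). In particular, the word ``thin'' cannot be deleted from Theorem~\ref{S}.

\begin{example}
Let $W_2=\{(w,w')\in W\oplus W:w-w'\in E\}$, a closed sublattice of $W\oplus W$. The functionals $\psi_k(w,w')=\sum_{\omega\in\Omega_k}(w-w')(\omega)$ are $w^*$-null, but
\[\abs{\psi_k}(u,u)\geq\psi_k(\one_{\Omega_k}u,0)=1.\]
So $W_2$ fails (L).

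To check (S), let $(g_n)$ be $w^*$-null in $W_2^*$ and suppose that $0\leq g\leq\abs{g_n}$ for all $n$. Then $g$ vanishes on atoms, and hence on $E\oplus E$. Extend $g_n$ to $Y\oplus Y$ and write $g_n=f_n+h_n$ as in Theorem~\ref{W}, with $h_n$ vanishing on $E\oplus E$. Put $dy=(y,y)$. Applying \eqref{sing} to $(g_n\circ d)$ gives $h_n(dx_t)\to0$. Let $x_t^k$ be $x_t$ with its first $k$ blocks deleted. The estimate following \eqref{sing} now reads
\[g(dx_t)=g(dx_t^k)\leq\abs{g_n}(dx_t^k)\leq\abs{f_n}(dx_t^k)+\abs{h_n(dx_t)}.\]
Letting first $k\to\infty$ and then $n\to\infty$, we get $g(dx_t)=0$. Thus $g=0$, and $W_2$ has (S) by Lemma~\ref{known}(2).
\end{example}

\begin{remark}
The bound $\mathfrak c$ on the density cannot be lowered in ZFC. Indeed, Martin's axiom gives $\mathfrak s=\mathfrak c$, and then Corollary~\ref{classes} applies to every lattice of smaller density. In particular, the validity of the sequential form of \cite[Theorem~3.4]{gao} for lattices of density $\aleph_1$ is independent of ZFC. It fails under the continuum hypothesis, and it holds under Martin's axiom with $\mathfrak c>\aleph_1$. We have not determined the least density of a counterexample when $\mathfrak s<\mathfrak c$.
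\end{remark}

\section{Nets that are both uo-null and $w^*$-null}
Call a net in $X^*$ \term{doubly null} if it is norm bounded, uo-null and $w^*$-null. Part (1) below sharpens \cite[Theorem~2.1]{gao}, and part (2) removes the order continuity hypothesis from the corresponding equivalence in \cite[Proposition~4.6]{gao}.

\begin{theorem}\label{nets}
Let $X$ be a Banach lattice.
\begin{enumerate}
\item All doubly null nets in $X^*$ are $\abs\sigma(X^*,X)$-null iff $X$ is order continuous.
\item All doubly null nets in $X^*$ are weakly null iff $X$ is reflexive.
\item All doubly null nets in $X^*$ are norm null iff $\dim X<\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
Sufficiency follows from \cite[Theorem~2.1]{gao} in (1), and is trivial in (2) and (3). For necessity we use the following observation. If $(g_\alpha)$ and $(g'_\beta)$ are bounded uo-null nets with the same $w^*$-limit, then the double net $(g_\alpha-g'_\beta)$ is doubly null.

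(1) Suppose that $X$ is not order continuous. Take $u$ and $(f_n)$ from Lemma~\ref{known}(3), and a $w^*$-convergent subnet $(f_{n_\alpha})$. The net $(f_{n_\alpha}-f_{n_\beta})$ is doubly null. However, $\abs{f_{n_\alpha}-f_{n_\beta}}(u)=2$ whenever $n_\alpha\neq n_\beta$, and this happens cofinally.

(3) By (1), $X$ is order continuous, so every normalized disjoint sequence in $X^*$ is doubly null. Hence there is no such sequence, and $\dim X<\infty$.

(2) Assume that doubly null nets are weakly null. By \cite[Proposition~4.6]{gao}, this implies reflexivity once $X$ is known to be order continuous. Suppose that it is not, and take $u$ and $(f_n)$ from Lemma~\ref{known}(3). For $A\subset\N$, let $P_A$ be the projection of $X^*$ onto the band generated by $\{f_n:n\in A\}$. For a free ultrafilter $\mathcal U$ on $\N$, let $f_{\mathcal U}$ be the $w^*$-limit of $(f_n)$ along $\mathcal U$.

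We first show that $h=f_{\mathcal U}\wedge f_{\mathcal V}$ is zero whenever $\mathcal U\neq\mathcal V$. Choose $A\in\mathcal U\setminus\mathcal V$. The set
\[C=\big\{w^*\text{-}\lim_{\mathcal U}g_n:0\leq g_n\leq f_n\text{ for all }n\big\}\]
is convex, and for each $x\in X$ we have
\[\sup_{g\in C}g(x)=\lim_{\mathcal U}f_n(x^+)=f_{\mathcal U}(x^+)\geq h(x).\]
By the Hahn--Banach theorem, $h$ lies in the $w^*$-closure of $C$. Thus every $w^*$-neighbourhood of $h$ meets $[0,f_n]$ for infinitely many $n\in A$. This yields a net $g_\alpha\xrightarrow{w^*}h$ with $0\leq g_\alpha\leq f_{n_\alpha}$, $n_\alpha\in A$ and $n_\alpha\to\infty$. It is bounded and uo-null, and $P_Ag_\alpha=g_\alpha$. In the same way, $\mathcal V$ yields a bounded uo-null net $g'_\beta\xrightarrow{w^*}h$ with $P_Ag'_\beta=0$. The net $(g_\alpha-g'_\beta)$ is doubly null, and hence weakly null. Applying $P_A$ shows that $h=0$.

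Since the $f_{\mathcal U}$ are pairwise disjoint, for each $n$ only countably many $\mathcal U$ satisfy $(f_{\mathcal U}\wedge f_n)(u)>0$. So there are distinct free ultrafilters $\mathcal U_k$, $k\in\N$, with $(f_{\mathcal U_k}\wedge f_n)(u)=0$ for all $k$ and $n$. Consequently,
\[(P_\N f_{\mathcal U_k})(u)=\sup_m\big(f_{\mathcal U_k}\wedge m(f_1+\dots+f_m)\big)(u)=0.\]
Let $\mathcal V$ be a cluster point of $(\mathcal U_k)$ in $\beta\N\setminus\N$. The map $\mathcal U\mapsto f_{\mathcal U}$ is $w^*$-continuous, so $f_{\mathcal V}$ is the $w^*$-limit of a subnet of $(f_{\mathcal U_k})$. It is also the $w^*$-limit of a subnet of $(f_n)$. Both sequences are bounded and disjoint, so the difference of these subnets is doubly null. But the bounded functional $g\mapsto(P_\N g)(u)$ equals $1$ at every $f_n$ and $0$ at every $f_{\mathcal U_k}$. The difference is therefore not weakly null, a contradiction.
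\end{proof}

\end{document}
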